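# A short proof of duality for discrete matrix orthogonal polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eijsvoogel, Morey and Román showed that the dual families of matrix orthogonal polynomials on $\mathbb N_0$ correspond to second order difference operators. They also constructed matrix Charlier polynomials of every size with three orthogonal dual families. We give short proofs of these results under fewer hypotheses. The general theory rests on one positivity lemma. The Charlier example reduces to the orthogonality of the polynomials $(zu+wv)^jh$ with $h$ harmonic.

## 1. Introduction

### Known results

Leonard [Le] studied duality for scalar orthogonal polynomials. Eijsvoogel, Morey and Román [EMR] extended it to matrix weights on $\mathbb N_0$. Their main theorem and its two companions are as follows, in the numbering of the arXiv version.

1. **Duality** (Theorem 3.9). Dual families correspond to certain second order difference operators having the orthogonal polynomials as eigenfunctions. A block Vandermonde condition is assumed on both sides.
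2. **Dual orthogonality** (Theorems 3.14 and 3.16). A dual family is orthogonal, with explicit norms, under a moment hypothesis, a limit hypothesis and a density hypothesis.
3. **The Charlier family** (Theorems 6.4, 7.9 and 8.7, Corollary 8.3, Lemma 8.5, Proposition 8.15). An $N\times N$ Charlier weight has explicit polynomials and norms, and three orthogonal dual families.

The weight in 3 is related to one in [ADR], and its treatment in [EMR] parallels the Hermite case [IKR]. Other discrete matrix families have since been constructed in [BP] and [LMV]. The proofs in [EMR] are the only earlier proofs of 1–3 that I know.

### What is new

Theorem 1 below proves result 1, Theorem 2 proves result 2, and Theorems 3 and 4 prove result 3. No result of [EMR] is used.

| In [EMR] | Here |
|---|---|
| The Vandermonde condition is assumed, then checked for the examples by a determinant evaluation. | It always holds, by the lemma in §2. |
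| The operator is recovered for $x>1$, with separate arguments at $x=0,1$ and a boundary correction. | One formula recovers it at every $x$, and the correction is zero. |
| Limit and density hypotheses are assumed. Density is not proved for the example, whose dual norms need a separate dual Hahn double sum. | Both hypotheses are unnecessary, and so is that computation. |
| The example uses a nonlinear recursion for the norms, Pearson equations, two recurrences for the entries and ${}_3F_2$ contiguous relations. | The rows are written down directly. One Chu–Vandermonde sum gives their norms, leading coefficients and values at $0$. |

The Charlier parameter $\lambda$ may also be any real number greater than $-1$ (greater than $0$ for the third dual family). I do not revisit the auxiliary material of [EMR] on Fourier algebras, Lie algebras and iterated duals.

Three ideas are retained from [EMR]: the substitution (4), the use of the Christoffel–Darboux formula, and the normalization $R_n$. The lemma is the classical positivity argument behind Christoffel's formula. The inner product in §4 is Fischer's [Fi]. Four-variable polynomial models for Clebsch–Gordan coefficients and Hahn polynomials are classical [Ba, Ko]. The new observation in §4 is that the matrix Charlier weight is such a model.

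### Notation

Let $W:\mathbb N_0\to M_N(\mathbb C)$ be positive definite with finite moments, and put
$$\langle p,q\rangle=\sum_{x\ge0}p(x)W(x)q(x)^*.$$
Let $P_n$ be the monic orthogonal polynomials and $H_n=\langle P_n,P_n\rangle$. "Rational" means entrywise rational. A scalar added to a matrix means that multiple of $I$. We write $\Delta p(x)=p(x+1)-p(x)$ and $\nabla p(x)=p(x)-p(x-1)$.

## 2. The duality theorem

**Lemma.** *For all $\nu,r\ge0$, the block matrix $\big(P_{\nu+i}(x)\big)_{0\le i,x\le r}$ is invertible. In particular, every $P_n(0)$ is invertible.*

*Proof.* A left null vector $(v_0,\dots,v_r)$ gives a row polynomial $f=\sum_i v_iP_{\nu+i}$ vanishing at $0,\dots,r$. So $f=\pi g$, where $\pi(x)=x(x-1)\cdots(x-r)$ and $\deg g<\nu$. By orthogonality,
$$0=\langle f,g\rangle=\sum_{x>r}\pi(x)\,g(x)W(x)g(x)^*.$$
Positivity forces $g=0$. Hence $f=0$, and all $v_i$ vanish. ∎

A **dual family** consists of polynomials $Q_x(t)=\sum_{k=0}^x t^kA_{x,k}$ of degree $x$, matrices $\rho(n)$, and invertible matrices $M_1(n),M_2(x)$, such that for all $n,x\in\mathbb N_0$
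$$P_n(x)=M_1(n)\,Q_x(\rho(n))\,M_2(x),\tag{1}$$
$$\rho(n)Q_x(\rho(n))=Q_{x+1}(\rho(n))+Q_x(\rho(n))Y_x+Q_{x-1}(\rho(n))Z_x\tag{2}$$
for some matrices $Y_x,Z_x$. Here $Q_0=I$ and $Q_{-1}=Z_0=0$, and a matrix substituted for $t$ stands to the left of the coefficients.

Two families are *equivalent* if they differ by conjugating $\rho$ and all coefficients by a constant matrix, which is absorbed into $M_1$ and $M_2$. Each class has exactly one *normalized* member, with $M_2(0)=I$. For this member, (1) gives $M_1(n)=P_n(0)$, and we write $\Upsilon=M_2$.

The definition in [EMR] adds three side conditions.

- **(R)** $\rho$ is rational, without poles in $\mathbb N_0$.
- **(V)** For each $r$ there are $n_0,\dots,n_r$ such that $\big(\rho(n_i)^k\big)_{0\le i,k\le r}$ is invertible.
- **(M)** $M_2(x+1)^{-1}M_2(x)$ is rational.

Consider an operator with rational coefficients,
$$(p\cdot D)(x)=p(x+1)F_1(x)+p(x)F_0(x)+p(x-1)F_{-1}(x).\tag{3}$$
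Call $D$ **admissible** if

- $P_n\cdot D=\Lambda_nP_n$ for some matrices $\Lambda_n$,
- $F_1(x)$ is invertible for all $x\in\mathbb N_0$, and
- $P_n(0)^{-1}P_n(-1)F_{-1}(0)$ is independent of $n$.

**Theorem 1.** *Normalized dual families are in bijection with admissible operators, through*
$$\begin{aligned}\rho(n)&=P_n(0)^{-1}\Lambda_nP_n(0),&\Upsilon(x)&=F_1(0)^{-1}\cdots F_1(x-1)^{-1},\\ Y_x&=\Upsilon(x)F_0(x)\Upsilon(x)^{-1},& Z_x&=\Upsilon(x-1)F_{-1}(x)\Upsilon(x)^{-1}\quad(x\ge1).\end{aligned}\tag{4}$$
*The $Q_x$ are monic and uniquely determined by (1). The $F_i$ are polynomials of degree at most two, and $F_{-1}(0)=0$. Conditions (M) and (V) always hold, the latter for any consecutive $n_0,\dots,n_r$.*

The set $\mathcal B_R^2(P)$ of [EMR] consists of the admissible operators whose $\rho$ satisfies (R) and (V); see §6 for the wording of that definition. Imposing (R) on both sides of the bijection therefore gives [EMR, Theorem 3.9].

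*Proof.* We show that both kinds of object are the same as sequences $\Lambda_n$, $F_i(x)$ satisfying
$$\sum_{i=-1}^1P_n(x+i)F_i(x)=\Lambda_nP_n(x),\qquad \det F_1(x)\ne0,\qquad F_{-1}(0)=0\qquad(n,x\in\mathbb N_0).\tag{5}$$

*Families.* The substitution (4) is reversible, since $F_1(x)=\Upsilon(x+1)^{-1}\Upsilon(x)$. Put $q_x(n)=P_n(0)^{-1}P_n(x)\Upsilon(x)^{-1}$. Multiplied by $P_n(0)^{-1}$ on the left and $\Upsilon(x)^{-1}$ on the right, the equation in (5) becomes recurrence (2) for $q_x(n)$. So a normalized dual family gives a solution of (5).

Conversely, given a solution, define monic polynomials by $tQ_x=Q_{x+1}+Q_xY_x+Q_{x-1}Z_x$. Then $Q_x(\rho(n))$ and $q_x(n)$ have the same recurrence and initial values. They are therefore equal, which gives (1) and (2).

For $0\le i,k,x\le r$, with $A_{x,k}=0$ when $k>x$, we have the factorization
$$\big(q_x(\nu+i)\big)_{i,x}=\big(\rho(\nu+i)^k\big)_{i,k}\,\big(A_{x,k}\big)_{k,x}.$$
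The left side is invertible by the lemma, so the first factor on the right is invertible. This is (V). It also shows that the values $q_x(n)$ determine the coefficients of $Q_x$.

*Operators.* Let $\tau$ be the left $M_N(\mathbb C)$-linear map on matrix polynomials with $\tau P_n=\Lambda_nP_n$. Then $\tau_k:=\tau(x^kI)$ has degree at most $k$. Wherever the equation in (5) holds for all $n$, linearity gives $\sum_ip(x+i)F_i(x)=(\tau p)(x)$ for every polynomial $p$. Taking $p(t)=\frac12(t-x)(t-x\pm1)$ and $p=1$ yields
$$F_{\pm1}=\tfrac12\big(\tau_2-(2x\mp1)\tau_1+x(x\mp1)\tau_0\big),\qquad F_0=\tau_0-F_1-F_{-1}.\tag{6}$$
So for a solution of (5) the $F_i$ are polynomials of degree at most two, which gives (M). The equation in (5) is then a polynomial identity, so $D$ is admissible.

Conversely, let $D$ be admissible. Formula (6) holds away from the poles of its coefficients, so these coefficients are polynomials. We have $P_n(-1)F_{-1}(0)=P_n(0)X$ for a constant matrix $X$. The case $n=0$ gives $X=F_{-1}(0)$. The case $n=1$ then gives $F_{-1}(0)=0$, because $P_1(0)-P_1(-1)=I$. Thus (5) holds. ∎

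## 3. Dual orthogonality

Put $U(n)=P_n(0)^*H_n^{-1}P_n(0)$. Of the three hypotheses in [EMR, Theorems 3.14 and 3.16], we keep only the finiteness of the moments of $U$.

**Theorem 2.** *Suppose a normalized dual family satisfies (R), and $\sum_n n^kU(n)$ converges for every $k$. Then*
$$\sum_{n\ge0}Q_x(\rho(n))^*\,U(n)\,Q_y(\rho(n))=\delta_{xy}\big(\Upsilon(x)W(x)\Upsilon(x)^*\big)^{-1}.\tag{7}$$
*Moreover, the polynomials are dense in $L^2(W)$.*

*Proof.* For fixed $x\in\mathbb N_0$, the matrix $\phi_n(x)=P_n(0)^{-1}P_n(x)=Q_x(\rho(n))\Upsilon(x)$ is rational in $n$. Since $U(n)$ decays faster than any power of $n$, the series
$$K(x,y)=\sum_nP_n(x)^*H_n^{-1}P_n(y)=\sum_n\phi_n(x)^*U(n)\phi_n(y)$$
converges. We must show that $K(x,y)=\delta_{xy}W(x)^{-1}$.

Recall the standard recurrence $xP_n=P_{n+1}+B_nP_n+H_nH_{n-1}^{-1}P_{n-1}$, in which $B_nH_n$ is Hermitian [DPS]. For $n\ge1$ it takes the form
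$$x\phi_n(x)=b_n\phi_{n+1}(x)+b_n'\phi_n(x)+b_n''\phi_{n-1}(x),\qquad b_n=P_n(0)^{-1}P_{n+1}(0).$$
Setting $x=0,1,2$ gives a linear system for $(b_n,b_n',b_n'')$. It is rational in $n$, and nonsingular by the lemma. Hence $b_n$ is rational for $n\geq1$.

Telescoping the recurrence gives the Christoffel–Darboux formula
$$\begin{aligned}(x-y)\sum_{k\le n}P_k(x)^*H_k^{-1}P_k(y)&=P_{n+1}(x)^*H_n^{-1}P_n(y)-P_n(x)^*H_n^{-1}P_{n+1}(y)\\&=\phi_{n+1}(x)^*b_n^*U(n)\phi_n(y)-\phi_n(x)^*U(n)b_n\phi_{n+1}(y).\end{aligned}$$
The right side tends to $0$. So $K(x,y)=0$ for $x\ne y$.

The series $K(x,\cdot)$ has orthogonal terms whose squared norms sum to $\operatorname{tr}K(x,x)$, so it also converges in $L^2(W)$. Pairing it with $P_0=I$ gives
$$I=\sum_yK(x,y)W(y)=K(x,x)W(x).$$
This proves (7). It also shows that $W(x)K(x,\cdot)=\delta_{x,\cdot}\,I$ is a limit of polynomials, which proves density. ∎

## 4. The matrix Charlier polynomials

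Fix $a>0$ and $\lambda>-1$. Factorials of nonintegers are gamma values. We index rows and columns by $0,\dots,M$, where $M=N-1$, so our indices are one less than those of [EMR]. **For a row index $j$, we always write $m=M-j$.**

Let $A$ and $\mathcal A_n$ be the matrices whose only nonzero entries are
$$A_{j+1,j}=\sqrt{m/a},\qquad(\mathcal A_n)_{j,j+1}=\frac{(j+1)\sqrt{m/a}}{n+m+\lambda}\qquad(0\le j<M).$$
Put $E=I+A$ and $J=\operatorname{diag}(1,\dots,N)$. Since $A$ is nilpotent, $E^s=\sum_k\binom skA^k$ is a polynomial in $s$. The weight of [EMR] is
$$W_\lambda(x)=\frac{a^x}{x!}E^{x+\lambda}T_\lambda(E^*)^{x+\lambda},\qquad T_\lambda=\Big(\frac a2\Big)^{\lambda}\operatorname{diag}\Big(\frac{(\lambda+k)!}{k!}\Big)_{k=0}^M.$$
Finally, put
$$G_n=E^{n+\lambda}e^{aA},\qquad \gamma=\frac{(n+\lambda)!\,(m+\lambda)!}{(n+m+\lambda)!}.$$
The matrices called $L_0$ and $\mathcal A_{n+\lambda}$ in [EMR] are our $e^{-aA}$ and $\mathcal A_n$.

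Let $c_r(x)={}_2F_0(-r,-x;-;-1/a)$ be the scalar Charlier polynomials, and let $C_r=(-a)^rc_r$ be their monic versions. We use $C_r(0)=(-a)^r$ and the following standard facts [KLS, §9.14]:
$$\sum_x\frac{a^x}{x!}C_r(x)C_s(x)=e^aa^rr!\,\delta_{rs},\qquad\Delta C_r=rC_{r-1},\qquad C_{r+1}(x)=xC_r(x-1)-aC_r(x).\tag{8}$$

**Theorem 3.** *For the weight $W_\lambda$,*
$$P_n(x)=G_nR_n(x)E^{-x-\lambda},\qquad H_n=G_n\mathcal D_nG_n^*,$$
*where $\mathcal D_n$ and $R_n$ are as follows.*

**(a)** *$\mathcal D_n$ is diagonal, with $(\mathcal D_n)_{jj}=e^a(a/2)^\lambda a^n\,n!\,\gamma\binom{n+N+\lambda}{j}$.*

**(b)** *$R_n(x)_{jk}=0$ for $k>n+j$. Otherwise*
$$R_n(x)_{jk}=(-1)^{n+j}a^{n+(j-k)/2}\sqrt{\frac{(M-k)!}{m!}}\;\frac{\gamma}{j!\,\lambda!}\;\varphi_k\;c_{n+j-k}(x),$$
*with the dual Hahn coefficient*
$$\varphi_k=(-M)_k\,{}_3F_2\!\left({-k,-m,n+\lambda+1\atop\lambda+1,\,-M};1\right)=(-n-j)_k\,{}_3F_2\!\left({-k,-n,m+\lambda+1\atop\lambda+1,\,-n-j};1\right).$$

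**(c)** *$R_n(0)=(-a)^n(I+\mathcal A_n)^ne^{-aA}$.*

*Proof.* **Step 1: a change of basis.** Write a row polynomial as $F(x)E^{-x-\lambda}$. The inner product becomes
$$(F,F')=\sum_x\frac{a^x}{x!}F(x)T_\lambda F'(x)^*.$$
Let $e_k$ be the standard row vectors. Identify the row polynomials $F$ with polynomials in $z,w$ of degree at most $M$ in $w$, by
$$z^rw^k\longleftrightarrow\omega_k\,C_r(x)\,e_k,\qquad\omega_k=k!\sqrt{a^k(M-k)!}\,.\tag{9}$$
Setting $x=0$ corresponds to setting $z=-a$. Put $\theta=w\partial_w$. From (8) and $\omega_{k+1}/\omega_k=(k+1)\sqrt{a/(M-k)}$ we read off
$$\begin{gathered}\partial_z\leftrightarrow\Delta F,\qquad z\leftrightarrow xF(x-1)-aF(x),\\ \partial_w\leftrightarrow FA,\qquad\theta+1\leftrightarrow FJ,\qquad w(M-\theta)\leftrightarrow aFJA^*.\end{gathered}\tag{10}$$
By (8) the monomials are orthogonal, with
$$(z^rw^k,z^rw^k)=e^a(a/2)^\lambda a^{r+k}\cdot r!\,k!\,(M-k)!\,(\lambda+k)!.\tag{11}$$

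**Step 2: orthogonality and norms.** The four factorials in (11) suggest four variables. Consider the span of the monomials $z^rw^ku^lv^{\lambda+k}$ with $r,k,l\in\mathbb N_0$. Give it the Fischer inner product $[\cdot,\cdot]$, for which these monomials are orthogonal with squared norms $r!\,k!\,l!\,(\lambda+k)!$.

Identify $z^rw^k$ with $z^rw^ku^{M-k}v^{\lambda+k}$; setting $u=v=1$ reverses this. By (11), on polynomials homogeneous of degree $s$ in $(z,w)$ we have $(\cdot,\cdot)=e^a(a/2)^\lambda a^s\,[\cdot,\cdot]$.

Put
$$\sigma=zu+wv,\qquad\Box=\partial_z\partial_u+\partial_w\partial_v.$$
On monomials one sees that multiplication by $\sigma$ is adjoint to $\Box$ for $[\cdot,\cdot]$. Define
$$h=h^\lambda_{n,m}=\sum_{i=0}^{\min(n,m)}\frac{(-1)^i\,z^{n-i}u^{m-i}w^iv^{\lambda+i}}{(n-i)!\,(m-i)!\,i!\,(\lambda+i)!},$$
which has total degree $d=n+m+\lambda$. It satisfies $\Box h=0$, because
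$$\partial_z\partial_uh=h^\lambda_{n-1,m-1}=-\partial_w\partial_vh.$$
Write $h(z,w)$ for its value at $u=v=1$. Both $[h,h]$ and $h(1,-1)$ equal the same Chu–Vandermonde sum:
$$\kappa=\kappa^\lambda_{n,m}:=\sum_i\frac1{(n-i)!\,(m-i)!\,i!\,(\lambda+i)!}=\frac{1}{n!\,(m+\lambda)!}\binom{n+m+\lambda}{m}=\frac1{n!\,m!\,\gamma}.\tag{12}$$

**Define $R_n$ to be the matrix whose row $j$ is**
$$f_{n,j}=\frac{\sigma^j\,h^\lambda_{n,m}}{\omega_j\,\kappa^\lambda_{n,m}}.\tag{13}$$
This makes sense, since every monomial of $f_{n,j}$ has the form $z^rw^ku^{M-k}v^{\lambda+k}$ with $r+k=n+j$.

For $g$ homogeneous of total degree $s$, the product rule gives $\Box(\sigma g)=\sigma\Box g+(s+2)g$. By induction,
$$\Box(\sigma^jh)=j(d+j+1)\,\sigma^{j-1}h.\tag{14}$$
Adjointness now gives $[\sigma^jh,\sigma^jh]=j!\,(d+2)_j\,\kappa$. For another such polynomial $h'$ and $j>j'$, it gives
$$[\sigma^jh,\sigma^{j'}h']=[h,\Box^j(\sigma^{j'}h')]=0.$$
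Rows with different values of $n+j$ share no monomial. So all the $f_{n,j}$ are mutually orthogonal, and
$$(f_{n,j},f_{n,j})=e^a(a/2)^\lambda a^{n+j}\,\frac{j!\,(d+2)_j}{\omega_j^2\,\kappa}.$$
Since $(d+2)_j/j!=\binom{n+N+\lambda}{j}$, this is the value in (a).

**Step 3: monicity.** From now on set $u=v=1$, so that $\sigma=z+w$. By (10), the operator $\partial=\partial_z-\partial_w$ acts as $F\mapsto F(x+1)-F(x)E$. Hence, for any constant $s$,
$$\Delta(FE^{-x-s})=(\partial F)E^{-x-s-1}.\tag{15}$$
Now $\partial$ commutes with multiplication by $z+w$, and $\partial^nh=n!\,h(1,-1)=n!\,\kappa$ by homogeneity. Thus
$$\partial^nf_{n,j}=n!\,(z+w)^j/\omega_j,\qquad\partial^{n+1}f_{n,j}=0.$$
At $z=-a$, Taylor's formula and (10) give
$$(w-a)^j/\omega_j=e^{-a\partial_w}\,w^j/\omega_j\longleftrightarrow e_j\,e^{-aA}.\tag{16}$$
By (15), $\Delta^n(R_nE^{-x-\lambda})$ is constant. Its value at $x=0$ is $n!\,e^{-aA}E^{-n-\lambda}=n!\,G_n^{-1}$. So $G_nR_nE^{-x-\lambda}$ is monic of degree $n$. By Step 2 it equals $P_n$, and $H_n=G_n\mathcal D_nG_n^*$.

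**Step 4: expanding (13).** For (b), put $t=-w/z$. Then
$$f_{n,j}=\frac{\gamma}{\lambda!\,\omega_j}\,z^{n+j}\,(1-t)^j\,{}_2F_1(-m,-n;\lambda+1;t).$$
Pfaff's transformation ${}_2F_1(-m,b;c;t)=(1-t)^m\,{}_2F_1\big(-m,c-b;c;\frac t{t-1}\big)$ gives
$$(1-t)^j\,{}_2F_1(-m,-n;\lambda+1;t)=\sum_{i=0}^m\frac{(-m)_i(n+\lambda+1)_i}{(\lambda+1)_i\,i!}(-t)^i(1-t)^{M-i}.$$
The coefficient of $t^k/k!$ in $(-t)^i(1-t)^{M-i}$ is $(-M)_k(-k)_i/(-M)_i$. So the coefficient of $t^k/k!$ in the sum is the first expression for $\varphi_k$. Applying Pfaff's transformation with $m$ and $n$ interchanged gives the second. Now (9) gives (b).

For (c), note that $\partial_wh^\lambda_{n,m}=-h^{\lambda+1}_{n-1,m-1}$. Hence
$$(\partial_w^ih)(-a,a)=(-a)^na^{-i}\,\kappa^{\lambda+i}_{n-i,m-i}\qquad(0\le i\le\min(n,m)).$$
By (12), the Taylor expansion at $w=a$ is
$$f_{n,j}(-a,w)=\frac{(-a)^n}{\omega_j}\sum_{i=0}^{\min(n,m)}\binom ni\Bigg(\prod_{l=0}^{i-1}\frac{m-l}{a(n+m+\lambda-l)}\Bigg)(w-a)^{j+i}.$$
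Since $(\mathcal A_n)_{j,j+1}=\frac{\omega_{j+1}}{\omega_j}\cdot\frac m{a(n+m+\lambda)}$, formula (16) identifies this with row $j$ of $(-a)^n\sum_i\binom ni\mathcal A_n^{\,i}\,e^{-aA}$. ∎

## 5. The three dual Charlier families

Put $p\cdot S_\lambda=-\nabla(pW_{\lambda+1})\,W_\lambda^{-1}$, where $W_{\lambda+1}(-1)=0$. The three operators of [EMR] are
$$\begin{gathered}p\cdot D_1=a\,p(x+1)E-p(x)\big(J+(x+\lambda)E^{-1}\big)+x\,p(x-1)E^{-1},\\ p\cdot D_2=(\Delta p)\cdot S_\lambda,\qquad p\cdot D_3=\Delta(p\cdot S_{\lambda-1}).\end{gathered}$$
For $D_3$ we assume $\lambda>0$. Put $V_n=(I+\mathcal A_n)^nG_0^{-1}$, and define $\Theta_i(n)$ and $\Omega_i$ by the following table.

| $i$ | $\Theta_i(n)$ | $\Omega_i$ |
|---|---|---|
| 1 | $a-n-\lambda-J$ | $aI$ |
| 2 | $\frac n2(N+\lambda+1-J)$ | $-\frac a2(JE^*+\lambda)$ |
| 3 | $\frac{n+1}2(N+\lambda-J)$ | $-\frac a2(JE^*+\lambda-1)$ |

**Theorem 4.** *Each $D_i$ is admissible. Its dual family satisfies (R), (V), (M) and the orthogonality relation (7), with*
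$$\rho_i(n)=V_n^{-1}\Theta_i(n)V_n,\qquad\Upsilon_i(x)=E^\lambda\,\Omega_i^{-x}E^{-x-\lambda},\qquad U(n)=a^{2n}V_n^*\mathcal D_n^{-1}V_n.$$

*Proof.* Define $\widetilde D_i$ by $(FE^{-x-\lambda})\cdot D_i=(\widetilde D_iF)E^{-x-\lambda}$. The relation $JA-AJ=A$ gives $E^{-s}(J+sE^{-1})E^s=J+s$. Therefore
$$\widetilde D_1F=aF(x+1)-F(x)(J+x+\lambda)+xF(x-1).$$
Entrywise, $T_{\lambda+1}T_\lambda^{-1}=\frac a2(J+\lambda)$ and $T_{\lambda+1}A^*T_\lambda^{-1}=\frac a2JA^*$. So $(FE^{-x-\lambda-1})\cdot S_\lambda=(s_\lambda F)E^{-x-\lambda}$, where
$$2s_\lambda F=xF(x-1)(J+\lambda)-aF(x)(JE^*+\lambda).$$
By (15), $\widetilde D_2=s_\lambda\partial$ and $\widetilde D_3=\partial s_{\lambda-1}$.

In each $\widetilde D_i$, the coefficient of $F(x-1)$ vanishes at $x=0$. The coefficient of $F(x+1)$ is $\Omega_i$, which is triangular with nonzero diagonal. So $D_i$ has $F_{-1}(0)=0$, and $F_1(x)=E^{x+\lambda+1}\Omega_iE^{-x-\lambda}$ is invertible. The product in (4) telescopes to $\Upsilon_i$.

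To find the eigenvalues, put $\mathcal E=z\partial_z+w\partial_w$, $\alpha=\theta+\lambda+1$ and $\beta=M-\theta$. From (10), and from the action of $\Box$ on $z^rw^ku^{M-k}v^{\lambda+k}$,
$$2s_\lambda=z\alpha-w\beta,\qquad\sigma\Box=(z+w)(\beta\partial_z+\alpha\partial_w).$$
It follows that
$$\widetilde D_1=a-\lambda-1-\mathcal E,\qquad2\widetilde D_2=(N+\lambda)\mathcal E-\sigma\Box,\qquad2\widetilde D_3=2\widetilde D_2-\mathcal E+M+\lambda.$$
The first identity follows from (10), and the second from $\alpha+\beta=N+\lambda$. The third follows from $2s_{\lambda-1}=2s_\lambda-z$ and $2(\partial s_{\lambda-1}-s_{\lambda-1}\partial)=M+\lambda-(z+w)\partial_w$.

On $f_{n,j}$, the operator $\mathcal E$ acts as $n+j$. By (14), $\sigma\Box$ acts as $j(n+N+\lambda)$. Hence $\widetilde D_iR_n=\Theta_i(n)R_n$, and $D_i$ is admissible with $\Lambda_n=G_n\Theta_i(n)G_n^{-1}$.

Theorem 3(c) gives $P_n(0)=(-a)^nG_nV_n$, and the formulas for $\rho_i$ and $U$ follow. The matrices
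$$(I+\mathcal A_n)^{\pm n}=\sum_{k=0}^M\binom{\pm n}{k}\mathcal A_n^{\,k}$$
are rational in $n$ without poles in $\mathbb N_0$, so (R) holds. By Theorem 3(a), $U(n)$ is $a^n/n!$ times a rational matrix, so its moments are finite. Theorems 1 and 2 finish the proof. ∎

## 6. Two remarks on the statements in [EMR]

Neither remark is needed for the proofs above.

**The definition of $\mathcal B^2_R(P)$.** Definition 3.7 of [EMR] asks that *some* conjugate $M_1(n)^{-1}\Lambda_nM_1(n)$ satisfy (R) and (V). The proof and the applications there use $M_1(n)=P_n(0)$, and §2 follows that reading. Theorem 1 also covers the larger class allowed by the literal wording. For that class it gives every conclusion except (R), and (R) can fail.

Here is an example, with a weight of the type in [BP]. Take distinct $a,b>0$, and let
$$B(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\qquad W(x)=\frac1{x!}\,B(x)\operatorname{diag}(a^x,b^x)B(x)^*.$$
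Superscripts will indicate the Charlier parameter. Put $\epsilon_0=0$ and $\epsilon_n=\|C^a_n\|^2/\|C^b_{n-1}\|^2$ for $n\geq1$. The rows
$$(C_n^a,\,-\epsilon_nC^b_{n-1})B^{-1},\qquad(C^a_{n+1},\,C^b_n)B^{-1}\qquad(n\ge0)$$
are mutually orthogonal. For each $n$, the two rows form a matrix polynomial of degree $n$ with invertible leading coefficient, hence a left multiple of $P_n$.

Let $\mathsf N_a=x\nabla-a\Delta$, so that $\mathsf N_aC^a_r=rC^a_r$. Let $D$ act on $pB$ as $\mathsf N_a\oplus(\mathsf N_b+1)$. The two rows have eigenvalues $n$ and $n+1$. Thus $D$ is admissible, and $\Lambda_n$ is conjugate to $\operatorname{diag}(n,n+1)$, which satisfies (R) and (V).

However, $P_n(0)^{-1}\Lambda_nP_n(0)$ has the left eigenvector $\big((-a)^{n+1},(-b)^n\big)$ for the simple eigenvalue $n+1$. It cannot be rational in $n$, because $(b/a)^n$ is not.

**An exponent.** To expand $\rho_i$, use $J\mathcal A_n-\mathcal A_nJ=-\mathcal A_n$, which gives
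$$(I+\mathcal A_n)^{-n}J(I+\mathcal A_n)^n=J-n\mathcal A_n(I+\mathcal A_n)^{-1}.$$
The expanded formulas in the arXiv version of [EMR] print the last exponent as $n-1$. It should be $-1$.
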